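\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}}

\title{The singular abelian surfaces defined over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

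\begin{document}

\begin{abstract}
A complex abelian surface is singular if it is isogenous to the square of an elliptic curve with complex multiplication. By a theorem of Shafarevich, only finitely many such surfaces have a model over $\Q$. We show that there are exactly $194$ of them, and we list them. No condition is placed on polarizations or on endomorphism rings. Four of the surfaces have CM by $\Q(\sqrt{-78})$ or $\Q(\sqrt{-190})$, two fields that are absent from the earlier classification up to isogeny.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Thirteen complex CM elliptic curves have a model over $\Q$. This paper gives the corresponding list for \textbf{singular abelian surfaces}, the complex abelian surfaces of Picard number $4$.

For a negative discriminant $\Delta$, let $\OO(\Delta)$ be the quadratic order of that discriminant and let $h(\Delta)=\#\Pic\OO(\Delta)$. Let $f=(a,b,c)$ be a primitive positive binary quadratic form of discriminant $\Delta$, with associated ideal $\mathfrak{a}_f$, and let $m\geq 1$. Put
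\[ D=m^2\Delta,\qquad A(m,f)=\C/\OO(D)\times\C/\mathfrak{a}_f. \]
Shioda and Mitani \cite{SM74} proved that each singular abelian surface is isomorphic to $A(m,f)$ for a unique $m$ and a unique proper class $f$, and that its transcendental lattice is given by the form $mf$.

\begin{thm}\label{MAIN}
The surface $A(m,f)$ has a model over $\Q$ if and only if one of the following holds.
\begin{itemize}
\item[a)] We have $h(D)=1$. \emph{(17 surfaces)}
\item[b)] We have $h(D)=2$ and $(\Delta,m)\neq(-3,5)$. \emph{(72 surfaces)}
\item[c)] We have $h(D)=3$ and $h(\Delta)=1$. \emph{(10 surfaces)}
\item[d)] We have $m=2$, and either $\Delta\in\{-36,-100\}$, or $\Delta\in\{-20,-52,-148\}$ and $f$ is nonprincipal. Here $\Pic\OO(D)\cong\Z/4\Z$. \emph{(7 surfaces)}
\item[e)] Either $(\Delta,m)$ is one of
\[ (-75,2),\ (-147,2),\ (-48,3),\ (-75,3),\ (-147,3), \]
or $m=2$, $\Delta\in\{-51,-123,-267\}$ and $f$ is nonprincipal. Here $\Pic\OO(D)\cong\Z/6\Z$. \emph{(13 surfaces)}
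\item[f)] The pair $(m,f)$ appears in Table \ref{TABLE}. Here $\Pic\OO(D)\cong(\Z/2\Z)^2$. \emph{(75 surfaces)}
\end{itemize}
Thus exactly $194$ singular abelian surfaces have a model over $\Q$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|l|l}
$m$ & $-\Delta$ & $f$\\ \hline
1 & $84,132,168,228,372,532,708,1012$ & all four classes\\
1 & $120,280,312,520,760$ & $(1,0,-\Delta/4)$, $(2,0,-\Delta/8)$\\
1 & $483,627$ & the three nonprincipal classes\\
1 & $595,795$ & the principal class\\
1 & $96$ & $(3,0,8)$, $(5,2,5)$\\
1 & $180$ & $(1,0,45)$, $(2,2,23)$\\
1 & $192$ & $(1,0,48)$, $(7,2,7)$\\
1 & $240$ & $(5,0,12)$\\
1 & $352$ & $(8,0,11)$, $(8,8,13)$\\
1 & $408$ & $(3,0,34)$, $(6,0,17)$\\
1 & $435$ & $(3,3,37)$\\
1 & $448$ & $(4,4,29)$, $(11,6,11)$\\
1 & $1435$ & $(7,7,53)$\\ \hline
2 & $48,112$ & both classes\\
2 & $24,40,60,72,88,232$ & the nonprincipal class
\end{tabular}
\medskip
\caption{The surfaces with $\Pic\OO(D)\cong(\Z/2\Z)^2$}\label{TABLE}
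\end{table}

Taking $m=1$ and $f$ principal gives the following.

\begin{cor}
Let $E_{/\C}$ have endomorphism ring $\OO(\Delta)$. Then $E\times E$ has a model over $\Q$ if and only if $h(\Delta)\leq 2$ or $-\Delta$ is one of
\[ 84,120,132,168,180,192,228,280,312,372,520,532,595,708,760,795,1012. \]
\end{cor}

\subsection{Review of Earlier Work}
The finiteness of the list is due to Shafarevich \cite{Sha96}. Orr and Skorobogatov \cite{OS18} proved finiteness for CM abelian varieties of any fixed dimension. G\'elin, Howe and Ritzenthaler \cite{GHR19} found the principally polarized squares $E\times E$ with field of moduli $\Q$ when $E$ has CM by a maximal order.

The closest work is that of Fit\'e and Guitart \cite{FG18,FG20}, who consider the problem up to isogeny. They show that the CM field has class group $1$, $\Z/2\Z$ or $(\Z/2\Z)^2$. According to \cite{FG20}, all such fields occur except those of discriminant $-195$, $-312$, $-340$, $-555$, $-715$ and $-760$. Theorem \ref{MAIN} determines the isomorphism classes within each isogeny class, and its proof does not use their results.

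\emph{Our result disagrees with \cite{FG20} for the discriminants $-312$ and $-760$.} It agrees for every other field. The models for these two fields are constructed in \S\ref{DIHEDRAL}, with Galois acting on the N\'eron--Severi group through $D_4\times\Z/2\Z$, where $D_n$ denotes the dihedral group of order $2n$. Remark \ref{CHECK} gives a cross-check by a different method.

We compare the Galois actions on the N\'eron--Severi and transcendental lattices through their common discriminant group. This idea comes from work on K3 surfaces, in particular that of Sch\"utt \cite{Sch10} and Valloni \cite{Val21}. The use of Weil restriction in \S 3 follows Gross \cite{Gr80}. We use freely the lists of imaginary quadratic orders of class number at most $4$, which follow from \cite{Wat04} and \cite[Thm. 7.24]{Cox89}.

\subsection{Outline of the Proof}
\case{Step 1:} We show in \S 2 that a model exists exactly when there is a Galois action on the N\'eron--Severi lattice that satisfies a condition on the discriminant group and has a prescribed Stiefel--Whitney class. This leaves six possibilities for $\Pic\OO(D)$.
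\case{Step 2:} When $h(D)\leq 3$, we construct all but one of the candidates and exclude the remaining one (\S 3).
\case{Step 3:} In the other cases the Galois action is generated by reflections. We determine the possible norms of the reflecting vectors, and from these we read off both the form $f$ and the obstruction (\S 4 and \S 5).

\section{A Descent Criterion}

\subsection{Lattices}
Let $A=A(m,f)$, viewed over $\overline{\Q}\subset\C$. The cases $D\in\{-3,-4\}$ are trivial, so we assume $D<-4$. Write $K=\Q(\sqrt{D})=\Q(\sqrt{-d})$ with $d$ squarefree, and let $\chi$ be its quadratic character. Let $H$ be the ring class field of $\OO(D)$, let $\Gamma=\Gal(H/\Q)$, and let $c$ be complex conjugation. We write $\g_F$ for the absolute Galois group of $F$ and $\cyc$ for the cyclotomic character.

By the main theorem of complex multiplication, conjugating $A$ by an element of $\g_K$ multiplies the class of $f$ by the square of the corresponding ideal class. Conjugating by $c$ inverts it. So $A$ is isomorphic to all its conjugates if and only if $\Pic\OO(\Delta)$ is killed by $2$. \emph{We assume this from now on.} Then $f$ is determined by its genus.

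Let $M$ be the N\'eron--Severi lattice with the form $Q(x)=-x^2/2$, and let $T$ be the transcendental lattice with the form $Q(x)=x^2/2$. Let $B$ be the associated bilinear form. Then $T\cong mf$ and $M\cong U\oplus T$, where $U$ is the hyperbolic plane. The two lattices have a common discriminant form
\[ \DD=M^\vee/M=T^\vee/T=\bigoplus_\ell\DD_\ell,\qquad Q\colon\DD\to\Q/\Z. \]
For an odd prime $p\mid\Delta$ with $p\nmid m$, write $T\otimes\Z_p=\lat{a,b}$ with $a$ a unit. The class of $b$ modulo unit squares depends only on $\DD_p$. We call it the \textbf{$p$-coefficient}.

We write $[a_1,\dots,a_k]$ for the lattice obtained from the diagonal lattice $\lat{a_1,\dots,a_k}$ by adjoining half the sum of the basis vectors. When we exhibit a lattice and identify it with $M$, we use two standard facts (see \cite[\S\S 1.13--1.14]{Nik79}). An indefinite lattice of rank $4$ that contains $U$ over every $\Z_\ell$ is of the form $U\oplus T$, and is unique in its genus. Also $\Or(M)\to\Or(\DD)$ is surjective, so the identification of discriminant forms may be chosen freely. The local condition says that $Q$ has a zero modulo $\ell$ outside the radical of $B$, which is immediate in each example.

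\subsection{The Galois Action}
For $\sigma\in\g_\Q$, an isomorphism $u\colon A^\sigma\to A$ makes $\sigma$ act on $H^2(A,\widehat{\Z}(1))$ with determinant $1$. It induces an isometry $\rho$ of $M$ preserving the ample cone and an isometry $\tau$ of $\widehat{T}=T\otimes\widehat{\Z}$. These agree on $\DD$. Let $\mu=\OO(\Delta)^\times$ be the group of Hodge isometries of $T$. Since $D<-4$, it acts faithfully on $\DD$.

\begin{prop}\label{TORELLI}
With this notation:
\begin{itemize}
\item[a)] If $\sigma\in\g_K$, then $\tau$ is multiplication by $s/\bar{s}$ for an id\`ele $s$ with Artin symbol $\sigma$, the Artin map being suitably normalized. If $\sigma=c$, then $\tau$ is a reflection of $T$. Hence $\det\rho=\det\tau=\chi(\sigma)$.
\item[b)] Let $\tau'\in\mu\tau$, and let $\rho'\in\Or(M)$ preserve the ample cone, have determinant $\chi(\sigma)$ and agree with $\tau'$ on $\DD$. Then $(\rho',\tau')$ comes from an isomorphism $A^\sigma\to A$, unique up to sign.
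\item[c)] Let $\TT\subset\Or(\DD)$ be the group formed by all the $\tau$, and let $\vartheta\colon\g_\Q\to\TT/\mu$ be the resulting map. Then $(\vartheta,\chi)$ has kernel $\g_H$.
\end{itemize}
\end{prop}
\begin{proof}
a) The first claim is the main theorem of complex multiplication, applied to $H^2=\bigwedge^2H^1$. Complex conjugation preserves $T$ and exchanges its two Hodge components, which gives the second.

b) Shioda's Torelli theorem \cite{Shi78} identifies $\operatorname{Aut}(A)/\{\pm1\}$ with the group of Hodge isometries of $H^2(A,\Z)$ that have determinant $1$ and preserve the ample cone. Apply this to $(\rho'\rho^{-1},\tau'\tau^{-1})$.

c) The product model over $H$ has trivial action on $M$. Conversely, if $\sigma$ is in the kernel, then b) gives an isomorphism with $\rho=1$. It preserves the factor $\C/\OO(D)$, so $\sigma$ fixes the $j$-invariant of that factor.
\end{proof}

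Call a continuous homomorphism $\rho\colon\g_\Q\to\Or(M)$ \textbf{admissible} if it preserves the ample cone, has determinant $\chi$, and $\rho(\sigma)$ acts on $\DD$ by an element of $\vartheta(\sigma)$ for all $\sigma$. Such a $\rho$ determines a unique compatible action $\tau$ of $\g_\Q$ on $\widehat{T}$. We attach to $\rho$ two finite sets of primes.

\begin{itemize}
\item Let $W(\rho)$ be the set of primes at which the Stiefel--Whitney class $w_2(\rho\oplus\chi)\in\operatorname{Br}(\Q)[2]$ ramifies.
\item Let $\sigma_\ell$ be the Artin symbol of the id\`ele that is $\sqrt{-d}$ above $\ell$ and $1$ elsewhere. Elements outside $\g_K$ act on $\widehat{T}$ as involutions, so $\tau$ is trivial on the image of the transfer, and $\tau(\sigma_\ell)^2=1$. Hence $\tau(\sigma_\ell)$ is a sign $\varepsilon_\ell$ away from $\ell$, and it is $-\varepsilon_\ell$ at $\ell$. Let $S(\rho)=\{\ell:\varepsilon_\ell=-1\}$.
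\end{itemize}

The set $S(\rho)$ can be read from the action on $\DD$. It has odd cardinality, because $\prod_\ell\sigma_\ell=1$. If $\rho(\g_K)$ acts trivially on $\DD_p\neq0$ for some odd $p$, then $S(\rho)=\{p\}$.

We need a standard local formula (compare \cite{Del76}). If $\eta$ is a character of $\g_K$ such that $\Ind\eta$ is orthogonal of determinant $\chi$, then
\begin{equation}\label{LOCAL}
w_2(\Ind\eta\oplus\chi)_\ell=(-1,-d)_\ell\,\eta(\sigma_\ell).
\end{equation}
To see this, write $\eta(x)=\xi(x/\bar{x})$ on $(K\otimes\Q_\ell)^\times$. Then $\Ind\eta\oplus\chi$ is the adjoint of $\Ind\xi$. The obstruction to lifting it to $\operatorname{SL}_2$ is $(\det\Ind\xi)(-1)=\chi_\ell(-1)\xi(-1)$, and $\xi(-1)=\eta(\sigma_\ell)$.

\begin{thm}\label{CRIT}
An admissible $\rho$ is the Galois action of a model of $A$ over $\Q$ if and only if $W(\rho)=S(\rho)$. Every model gives an admissible $\rho$.
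\end{thm}
\begin{proof}
The last statement is clear. By Proposition \ref{TORELLI}b), the pairs $(\sigma,u)$ inducing $\rho(\sigma)$ form a profinite central extension of $\g_\Q$ by $\{\pm1\}$. By Weil descent, the desired model exists exactly when this extension splits. Its class lies in $\operatorname{Br}(\Q)[2]$, so it splits if and only if it splits at every finite prime $\ell$.

Choose a prime $\lambda\neq\ell$. On the decomposition group at $\ell$, the $\lambda$-adic cyclotomic character is unramified and has a square root. Twist $H^1(A,\overline{\Q}_\lambda)$ by this square root. This identifies the local extension with the pullback of the spin cover $\operatorname{SL}_4\to\operatorname{SO}_6$ along $\rho\oplus\tau_\lambda$. By the Whitney formula,
\[ w_2(\rho\oplus\tau_\lambda)=w_2(\rho\oplus\chi)\,w_2(\tau_\lambda\oplus\chi)\,(-1,-d). \]
By \eqref{LOCAL}, the local invariant is $w_2(\rho\oplus\chi)_\ell\,\varepsilon_\ell$.
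\end{proof}

The image of an admissible $\rho$ is finite, so it fixes an ample class. It acts faithfully on the orthogonal complement of that class, a definite lattice of rank $3$. Thus $\rho(\g_K)$ is a crystallographic rotation group, and by Proposition \ref{TORELLI}c) it surjects onto $\Pic\OO(D)$.

\begin{cor}\label{SIX}
If $A$ has a model over $\Q$, then $\Pic\OO(D)$ is $(\Z/2\Z)^2$ or is cyclic of order $1$, $2$, $3$, $4$ or $6$.
\end{cor}

\subsection{Reflections}
\begin{lemma}\label{REFL}
Let $\rho$ be admissible. Suppose that $\rho(\sigma)=\pm s_e$, where $s_e$ is the reflection in a primitive vector $e\in M$, and put $t=Q(e)$. Then $s_e$ acts on $\DD$ as the reflection in a primitive vector $v\in\widehat{T}$, and:
\begin{itemize}
\item[a)] The group $(s_e-1)\DD$ is cyclic of order $|t|$, and $Q(v)/t\in\widehat{\Z}^\times$. In particular $m\mid t$.
\item[b)] We have $\cyc(\sigma)\equiv-Q(v)/|t|$ modulo squares in $\widehat{\Z}^\times$.
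\item[c)] Suppose $t<0$. If an odd prime $p$ divides $t$, then $\sigma$ fixes $\sqrt{p^*}$, where $p^*=(-1)^{(p-1)/2}p$. If $4\mid t$, then $\sigma$ fixes $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $c$ act as the reflection in $v_0\in T$, and write $\sigma=\sigma'c$. Then $\pm\tau(\sigma)$ is the reflection in $sv_0$, for an id\`ele $s$ with Artin symbol $\sigma'$. Rescale $sv_0$ to a primitive vector $v$. The group $(s_e-1)\DD$ is generated by $e/t$ and also by $v/Q(v)$, which proves a). Modulo squares, $\cyc(\sigma')$ is the unit part of the id\`ele $N(s)=Q(sv_0)/Q(v_0)$, which proves b). Finally, comparing the values of $Q$ on the two generators shows that $Q(v)/t$ is congruent to a unit square modulo $t$. With b), this proves c).
\end{proof}

\section{Class Number at Most Three}

If $h(D)=1$, then $A$ is a product of elliptic curves defined over $\Q$. There are $13$ such surfaces with $m=1$ and $4$ with $m>1$.

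\subsection{$h(D)=2$}
There are $29$ such discriminants, giving $58$ surfaces with $m=1$. For $m>1$ there are two surfaces with $(\Delta,m)=(-15,2)$ and thirteen with $h(\Delta)=1$. In the latter cases $m\leq4$, apart from $(\Delta,m)=(-4,5),(-3,5),(-3,7)$.

\begin{prop}\label{TWO}
Of these $73$ surfaces, only the one with $(\Delta,m)=(-3,5)$ has no model over $\Q$.
\end{prop}
\begin{proof}
\textbf{Step 1:} Let $E$ have CM by $\OO(D)$ and be defined over the quadratic field $F=\Q(j(E))$. The Weil restriction $R$ of $E$ is a model of the surface with $m=1$ and $f$ nonprincipal.

Let $C\subset E$ be an $F$-rational cyclic subgroup of order $n$, with character $\varphi$. If $\varphi$ extends to $\g_\Q$, then $R$ has a rational cyclic subgroup $C'$ that projects isomorphically onto both $C$ and its conjugate. We can arrange that $\varphi$ extends, by a quadratic twist of $E$, in two situations:
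\begin{itemize}
\item $n\in\{2,3,4,6\}$, where we make $\varphi$ trivial;
\item $n\equiv3\pmod 4$ is prime and $\varphi^2=\cyc$ on $\g_H$, where we make $\varphi$ of odd order, hence a power of $\cyc$.
\end{itemize}
The condition $\varphi^2=\cyc$ holds for both choices of $C$ below. Indeed, an element of $\OO(D)$ acts on $C$ by an integer whose square is congruent to its norm.

For each of the $29$ discriminants, the nonprincipal class contains a primitive invertible ideal $\mathfrak{b}=\bar{\mathfrak{b}}$ whose norm is $2$, $4$ or a prime $\equiv3\pmod4$. Take $C=E[\mathfrak{b}]$. The lattice of $R/C'$ is a projective $\OO(D)$-module whose Steinitz class differs from that of $R$ by $[\mathfrak{b}]$. This gives the surface with $m=1$ and $f$ principal.

Next let $m\in\{2,3,4,7\}$, and let $C$ be the kernel of the isogeny $\C/\OO(D)\to\C/\OO(\Delta)$. Locally the lattice of $R/C'$ is
\[ \{(x,y)\in\OO(\Delta)^2: x-y\in\OO(D)\}\cong\OO(D)\oplus\OO(\Delta), \]
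so $R/C'$ has the invariants $(\Delta,m)$. For $(-15,2)$, the second class is obtained by using both subgroups at once, with $\mathfrak{b}$ of norm $3$.

\case{Step 2:} Let $(\Delta,m)=(-4,5)$. Then $M\cong5U\oplus\lat{1,1}$ and $H=\Q(i,\sqrt5)$. Let $\psi$ be an even quartic Dirichlet character of conductor $20$. Let $\g_\Q$ act on $\lat{1,1}$ by rotation through $\psi$, and on $5U$ through $\chi$ by the reflection in a vector of norm $5$.

Then $c$ acts on $\DD$ as a reflection of $T$ in a vector of norm $5$. A rotation of order $4$ is trivial on $\DD_5$ and nontrivial on $\DD_2$. The same is true of the id\`ele $1+i$ at $2$, which generates $\Gal(H/K)$. So $\rho$ is admissible, and $S(\rho)=\{5\}$. The local invariants of $w_2(\rho\oplus\chi)$ are $(-1,-1)_\ell\,\psi_\ell(-1)$, so $W(\rho)=\{5\}$.

\case{Step 3:} Let $(\Delta,m)=(-3,5)$, and suppose there is a model. The image of $\rho$ has order prime to $5$. So it preserves a splitting $M\otimes\Z_5=P\oplus P'$ with $P'$ hyperbolic and $P^\vee/P=\DD_5$. The determinant on $P$ is $\chi$, so the determinant on $P'$ is trivial. One of the two summands has a nonzero fixed vector.

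If $P'$ does, then $\rho=1\oplus1\oplus\Ind\theta$ for a character $\theta$, and $\varepsilon_5=-\theta(\sigma_5)$. By \eqref{LOCAL}, this contradicts Theorem \ref{CRIT}.

If $P$ does, then $\g_K$ acts trivially on $P$. Hence $\rho(\sigma_3)$ is a rotation of $P'$ that acts as $-1$ on $\DD_3$. It has order $2$ or $6$, and its cube $\iota$ is an involution acting as $-1$ on $\DD_3$. The $(-1)$-eigenlattice $N\subset M$ of $\iota$ is a definite plane with $N\otimes\Z_5=P'$. The odd part of its discriminant group is $\DD_3$. The $2$-part is killed by $2$, because $M\otimes\Z_2$ is unimodular. So $N$ has discriminant $-3$ or $-12$. Neither is a square modulo $5$, so $P'$ is not hyperbolic, a contradiction.
\end{proof}

\subsection{$h(D)=3$}
Here $h(\Delta)=1$. The possibilities are $m=2$ with $-\Delta\in\{11,19,27,43,67,163\}$, $m=3$ with $-\Delta\in\{12,27\}$, and $\Delta=-3$ with $m\in\{6,9\}$.

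\begin{prop}\label{THREE}
All ten of these surfaces have a model over $\Q$.
\end{prop}
\begin{proof}
\textbf{Case 1:} Suppose $m\leq3$. Let $E_{/\Q}$ have CM by $\OO(\Delta)$. Exactly three lines $L_1,L_2,L_3\subset E[m]$ generate $E[m]$ as an $\OO(\Delta)$-module. Twist $\{x\in E^3:\sum x_i=0\}$ by the Galois action on these lines. The points with $x_i\in L_i$ for all $i$ form a rational subgroup of order $m$. The quotient by this subgroup has lattice $\OO(D)\oplus\OO(\Delta)$.

\case{Case 2:} Suppose $m=6$. The surface is $\C/\OO(-12)\times\C/\OO(-27)$.

\case{Case 3:} Suppose $m=9$. Put $\pi=\sqrt{-3}$, $\omega=(-1+\pi)/2$ and $\OO=\Z_3[\omega]$. Let $E$ be the Fermat cubic, so that $\g_K$ acts on $E[3]$ by scalars. Choose a generator of its $3$-adic Tate module for which $c$ acts by $a\mapsto\pm\bar{a}$. Modulo $9$, the group $\g_K$ acts by $x(1+3\pi y)$, where $x$ has values in $(\Z/9\Z)^\times$ and $y\colon\g_K\to\Z/3\Z$ is negated by $c$.

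Let $E'$ be the cubic twist of $E$ by the cocycle $\omega^y$, extended by $c\mapsto1$. In the Tate module of $E\times E'$, consider
\[ \Lambda=\{(a,b)\in\OO^2: a\equiv b\ (\mathrm{mod}\ \pi),\ a+3b\in\Z_3+9\OO\}. \]
Since $\omega\equiv1-\pi\pmod3$, the group $\g_K$ multiplies $a+3b$ by $x$ modulo $9$ whenever $a\equiv b\pmod\pi$. So $\Lambda$ is $\g_\Q$-stable. It is isomorphic to $(\Z_3+9\OO)\oplus\OO$, so the corresponding isogenous surface is the required model.
\end{proof}

\section{Cyclic Class Groups of Order Four and Six}

Suppose that $\Pic\OO(D)$ is cyclic of order $n\in\{4,6\}$, so that $h(\Delta)\leq2$ and $m>1$. Let $\rho$ be admissible. Then $\rho(\g_K)$ is generated by a rotation $\gamma$ of order $n$ of a primitive definite plane $P\subset M$, and $\rho(\g_\Q)\cong\Gamma$ is dihedral. The elements of determinant $-1$ act as reflections on $P$. They fix an ample class, so they are trivial on $P^\perp$. Thus $\rho=1\oplus1\oplus\Ind\theta$, and by \eqref{LOCAL} the criterion becomes
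\begin{equation}\label{CYC}
(-1,-d)_\ell\,\theta(\sigma_\ell)=\varepsilon_\ell\quad\text{for all }\ell.
\end{equation}
The form on $P$ is $t(x^2+y^2)$ or $t(x^2+xy+y^2)$, and $m\mid t$ by Lemma \ref{REFL}.

If a prime $\ell\nmid n$ divides $t$, then $T\otimes\Z_\ell\cong P\otimes\Z_\ell$. Hence $\ell\nmid d$ and $\varepsilon_\ell=-\theta(\sigma_\ell)$, which violates \eqref{CYC}. So if $\rho$ comes from a model, every prime factor of $t$ divides $n$.

\subsection{$n=4$}
\begin{prop}\label{FOUR}
The surfaces with $n=4$ that have a model are those of Theorem \ref{MAIN}d).
\end{prop}
\begin{proof}
\textbf{Step 1:} Suppose there is a model, so $t$ is a power of $2$. Let $e_1,e_2$ be an orthogonal basis of $P$. The vectors $e_i/t$ generate a copy of $(\Z/t\Z)^2$ in $\DD$ on which $Q$ has values in $t^{-1}\Z/\Z$. This subgroup must be $t^{-1}T/T$, so $t\mid m$ and hence $t=m$.

Since $(1-\gamma)M\subset P$, either $M=P\oplus P^\perp$, or $M$ is obtained from $P\oplus P^\perp$ by adjoining $(e_1+e_2+w)/2$ for a primitive $w\in P^\perp$. The form $B$ has rank $2$ modulo $2$, and $P$ lies in its radical. In the first case, $P^\perp$ therefore has odd discriminant $\delta$. In the second case $4\mid Q(w)$, and $w$ extends to a basis $w,w'$ of $P^\perp$ with $B(w,w')\equiv2\pmod4$. So $P^\perp$ has discriminant $4\delta$ with $\delta\equiv1\pmod4$. In both cases $\Delta=-4\delta$. Thus either $\delta=1$ and $m=8$, or $\delta\in\{5,9,13,25,37\}$ and $m=2$.

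Suppose $\delta=1$. Then $\DD=\Z[i]/16$, and $\Pic\OO(-256)$ is generated by the $2$-adic unit $1+2i$. So $\gamma$ acts on $\DD$ as $u=\zeta(1+4a)$, with $\zeta^4=1$ and $a$ a unit. The $(1+i)$-adic valuation of $(u-1)(u^2+1)$ is then at most $7$. This contradicts $(\gamma-1)(\gamma^2+1)=0$.

Suppose $\delta\in\{5,13,37\}$. As $m$ is even, the nondegenerate quotient of $M/2M$ is hyperbolic, which rules out $M=P\oplus P^\perp$. Since $\delta\equiv5\pmod8$, the value $Q(w')$ is odd. So $P^\perp$ is primitive of discriminant $4\delta$, and there is only one genus of such forms. The $\delta$-coefficient is therefore $\delta$, whereas for principal $f$ it is $2\delta$. So $f$ is nonprincipal.

\case{Step 2:} For $\delta\in\{5,13,37\}$, take $M=[2,2,1,-\delta]$. For $\delta\in\{9,25\}$, take $M=\lat{2,2}\oplus P^\perp$ with $P^\perp$ primitive of discriminant $\delta$; its two genera give the two classes $f$. Let $p$ be the prime dividing $\delta$.

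The group $\Or(P)\cong D_4$ acts on $M$ and is trivial on $\DD_p$. It is faithful on $\DD_2$, because $e_1/2\neq e_2/2$ there. A count gives $\#\Or(\DD_2)=8$, so $\Or(P)\cong\Or(\DD)/\{\pm1\}$. As $m>1$, no reflection of $\widehat{T}$ is trivial on $\DD$, so $\vartheta$ is injective on $\Gamma$. Thus $\Gamma\cong\Or(P)$, and we obtain an admissible $\rho$.

We have $S(\rho)=\{p\}$. Also $\theta(\sigma_\ell)=-1$ exactly for $\ell\in\{2,p\}$, and $(-1,-d)_\ell=-1$ only for $\ell=2$. So \eqref{CYC} holds.
\end{proof}

\subsection{$n=6$}
\begin{prop}\label{SIXPROP}
The surfaces with $n=6$ that have a model are those of Theorem \ref{MAIN}e).
\end{prop}
\begin{proof}
\textbf{Step 1:} Suppose there is a model. Since $1-\gamma$ is invertible on $P$, we have $M=P\oplus P^\perp$. Let $\delta$ be the discriminant of $P^\perp$. Comparing with $U\oplus T$ at each prime shows that $t=m$, that $\Delta=-3\delta$ with $\gcd(\delta,3m)=1$, and that $P^\perp$ is primitive and is hyperbolic at each prime dividing $m$. If $\delta=1$, then $\gamma$ acts on $\DD$ through $\mu$, which is impossible. So $\Delta<-4$.

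The only possible prime factors of $m$ are $2$ and $3$. The class number formula now gives $h(\Delta)=2$ and $m\in\{2,3\}$, whence $\delta\in\{5,8,16,17,20,25,41,49,89\}$. For $m=2$ we need $\delta\equiv1\pmod8$, and for $m=3$ we need $\delta\equiv1\pmod3$. For $\delta\in\{16,25,49\}$ there are two genera of $P^\perp$, and they give both classes $f$. For $\delta\in\{17,41,89\}$ there is one genus, and its $\delta$-coefficient gives the nonprincipal class.

\case{Step 2:} Take any of these lattices, and let $p$ be the prime dividing $\delta$. Each element of $\Or(P)\cong D_6$ acts on $\DD$ as an isometry of $\widehat{T}$ of the same determinant. Indeed, at $m$ we have $T\cong P$, and at every other prime each sign is induced both by a rotation and by a reflection. By Hilbert's Theorem 90, these isometries occur as some $\tau$. So we get a map $\Or(P)\to\Gamma$. It is injective, as $\Or(P)$ is trivial on $\DD_p$ and faithful on $\DD$. Both groups have order $12$, so its inverse is an admissible $\rho$.

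We have $S(\rho)=\{p\}$. Also $\theta(\sigma_\ell)=-1$ exactly for $\ell\in\{3,p\}$, and $(-1,-d)_\ell=-1$ only for $\ell=3$. So \eqref{CYC} holds.
\end{proof}

\section{The Class Group $(\Z/2\Z)^2$}

There are $34$ discriminants $D$ with this class group. They are all named in Cases 1--5 below.

\subsection{Frames}
Let $\rho$ be admissible. Its image surjects onto $\Gamma\cong(\Z/2\Z)^3$, so it is $D_n\times\Z/2\Z$ with $n\in\{2,4,6\}$. Together with $-1$, it therefore generates the reflections $s_1,\dots,s_4$ in four orthogonal primitive vectors $e_1,\dots,e_4$. We call these a \textbf{frame} and put $t_i=Q(e_i)$. One of them is a fixed ample class. We also denote it by $e_0$, with norm $t_0<0$ and reflection $s_0$. Let $z\in\Gamma$ be the image of the central element $-s_0$. It does not fix $K$.

When $n=4$, we take $e_1,e_2$ to be a basis of the rotated plane lattice. Then $t_1=t_2$, and the image of $\rho$ also contains the reflection in $e_1-e_2$.

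With $M_0=\bigoplus\Z e_i$, we have $M_0\subset M\subset\frac12M_0$. So $M/M_0$ is a binary code of length $4$ with no word of weight $1$. The sum of the $t_i$ over any word is divisible by $4$, and
\begin{equation}\label{INDEX}
|D|\,[M:M_0]^2=16\,|t_1t_2t_3t_4|.
\end{equation}
Since $\DD$ has two generators, at most two of the $t_i$ are divisible by $4$ or by a given odd prime.

\begin{lemma}\label{MTWO}
We have $m\leq2$. If $m=2$, then $n\neq4$, at least three of the $t_i$ are $\equiv2\pmod4$, and after renumbering the nonzero words of the code are $\{12,13,23\}$ or $\{123,124,34\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{REFL}, $m$ divides every $t_i$, so $m$ is a power of $2$. Suppose $m>1$. Then $B(M_0,M)\subset2\Z$, so two words of the code have odd pairing. The only codes allowing this are the two listed and the even weight code. In each case at least three $t_i$ are $\equiv2\pmod4$, so $m=2$. The even weight code would give $4\,\|\,D$, whereas our discriminants of even conductor are all divisible by $16$.

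If $n=4$, then the code is stable under the transposition of $1$ and $2$, it does not contain the word $12$, and $t_1=t_2$. Neither remaining code has a pair of indices with these three properties.
\end{proof}

In particular $\mu=\{\pm1\}$. If $n=6$, compose $\rho$ with a retraction of its image onto a Sylow $2$-subgroup. This does not change the action on $\DD$. It does not change $w_2$ either, since restriction to a Sylow $2$-subgroup is injective on mod $2$ cohomology. So we need only consider the \textbf{diagonal type} $n=2$ and the \textbf{dihedral type} $n=4$.

\begin{lemma}\label{Z}
Let $p\mid D$ be an odd prime.
\begin{itemize}
\item[a)] The prime $p$ divides exactly one $t_i$, and $t_i$ is the $p$-coefficient. Different odd primes divide different $t_i$.
\item[b)] If $e_i=e_0$, then $z$ fixes $\sqrt{p^*}$. Otherwise $z$ multiplies $\sqrt{p^*}$ by $\left(\frac{-t_jt_k}{p}\right)$, where $e_j,e_k$ are the two remaining frame vectors.
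\item[c)] In diagonal type, write $H^z=\Q(\sqrt{x},\sqrt{y})$. Then
\[ w_2(\rho\oplus\chi)=(-x,-y)(-1,-1). \]
So $W(\rho)=\{2\}$ if $i\in H^z$, and there is no model with action $\rho$ if $H^z$ is real.
\end{itemize}
\end{lemma}
\begin{proof}
a) The group $\DD_p$ is cyclic, and $\sigma_p$ acts with opposite signs on $\DD_p$ and on each other $\DD_q$.

b) The first claim is Lemma \ref{REFL}c). Otherwise $Q(v_p)$ is a unit value of $T$, so it equals $|D|/t_i$ modulo squares. Now use \eqref{INDEX} and Lemma \ref{REFL}b).

c) We have $\rho=1\oplus\chi_1\oplus\chi_2\oplus\chi_3$, and the products $\chi_i\chi_j$ cut out $H^z$. The formula follows from the Whitney formula. If $H^z$ is real, then $\#W(\rho)$ is even.
\end{proof}

When $4\,\|\,D$ or $8\,\|\,D$, let $\pp_2$ be the invertible prime of $\OO(D)$ above $2$.

\begin{lemma}\label{ISOG}
Suppose that $A(1,f)$ has a model for which the image of $\rho$ is a $2$-group.
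\begin{itemize}
\item[a)] If $4\,\|\,D$ or $8\,\|\,D$, then $A(1,f\cdot[\pp_2])$ has a model.
\item[b)] If $16\mid D$ and $f'$ is the image of $f$ in $\Pic\OO(D/4)$, then $A(2,f')$ has a model.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the subgroup $(\Z/2\Z)^2\subset A$ killed by the maximal ideal of $\OO(D)$ above $2$. The kernel of $\rho$ acts on it by scalars, hence trivially. So $\g_\Q$ acts on it through a $2$-group and fixes a point of order $2$. Divide by that point.
\end{proof}

\subsection{Diagonal Type with $m=1$}\label{DIAG}
For each of the $34$ discriminants, a count gives $\#\Or(\DD)=8$. The local factor has order $2$ at each $\ell\mid D$, except that it has order $4$ at $2$ when $32\mid D$. So $\TT=\Or(\DD)$. A frame therefore gives an admissible $\rho$ of diagonal type exactly when $s_1,\dots,s_4$ are distinct in $\Or(\DD)/\{\pm1\}$.

The local reflections of $T$ are easily listed. By Lemma \ref{REFL}a), the $2$-part of each $t_i$ is $1$ if $D$ is odd, is $1$ or $2$ if $4\,\|\,D$ or $8\,\|\,D$, and is $1$ or $4$ if $D=-240$. Moreover $s_i$ is nontrivial on $\DD_\ell$ exactly when $\ell\mid t_i$. Together with $s_1s_2s_3s_4=-1$ and Lemma \ref{Z}a), these facts give the norms stated in Cases 1--4.

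\case{Case 1:} Suppose $D$ is odd. The $|t_i|$ are $1$ and the three prime power factors of $|D|$. The set $S(\rho)$ consists of all three primes if $t_0=-1$, and of the prime dividing $t_0$ otherwise.

\case{Case 1a:} Let $-D=pqq'$ with $p\equiv3$ and $q\equiv q'\equiv1\pmod4$. If $t_0=-p$, then $z$ would fix $K$ by Lemma \ref{Z}b). The other three choices all give the form $f$ with coefficients $p,q,q'$.

For $-D\in\{435,595,795,1435\}$ we have $(q/p)=(q'/p)=-1$. The lattice $[1,p]\oplus[q,-q']$ has $H^z=\Q(\sqrt{-p},\sqrt{q'})$ and $W=S=\{q'\}$. Its form $f$ is principal if $(q/q')=-1$, and represents $p$ otherwise.

For $-D\in\{195,555,715\}$ we may assume $(q/p)=(q/q')=-1$ and $(q'/p)=1$. All three choices fail:
\begin{itemize}
\item $t_0=-1$ gives $H^z=\Q(\sqrt{-p},\sqrt{q})$ and $W=\{q\}$;
\item $t_0=-q$ gives a real field;
\item $t_0=-q'$ gives $H^z=\Q(\sqrt{-p},\sqrt{q'})$ and $W=\{p\}$.
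\end{itemize}

\case{Case 1b:} Let $-D=pqq'\in\{483,627\}$. The three primes are $\equiv3\pmod4$, and we order them so that $(q/p)=(q'/q)=(p/q')=1$. If $t_0=-1$, then $z$ would fix $K$. The lattice $[1,p]\oplus[q,-q']$ has $H^z=\Q(\sqrt{-q},\sqrt{-q'})$ and $W=S=\{q'\}$, and its form represents $p$. Permuting the primes cyclically, we get exactly the three nonprincipal classes.

\case{Case 1c:} Let $D=-315$. If $t_0=-7$, then $z$ would fix $K$. If $t_0=-5$, then $H^z$ is real. If $t_0\in\{-1,-9\}$, then $H^z=\Q(\sqrt{-3},\sqrt{-7})$ and $W=\{7\}\neq S$.

\case{Case 2:} Suppose $D=-8pq$. The $|t_i|$ are $(1,2,p,q)$ or $(2,1,2p,2q)$. Modulo squares, the second list is twice the first. This scaling preserves $z$ and $S$ and multiplies $f$ by $[\pp_2]$. By Lemma \ref{ISOG}, we may thus work with the first list and with $f$ modulo $[\pp_2]$. The set $S$ is as in Case 1.

The following lattices have $W=S$. The last column is a number represented by $f$.
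\[
\begin{array}{c|c|c|c|c}
-D & M & H^z & W & f\\ \hline
120 & [1,3]\oplus\lat{2,-5} & \Q(\sqrt{-3},\sqrt{5}) & \{5\} & 1\\
168 & [1,3]\oplus\lat{2,-7} & \Q(\sqrt{-3},\sqrt{-7}) & \{7\} & 2\\
168 & [1,3]\oplus\lat{7,-2} & \Q(\sqrt{-2},\sqrt{-7}) & \{2\} & 3\\
280 & [1,2,5]\oplus\lat{-7} & \Q(\sqrt{2},\sqrt{-7}) & \{7\} & 1\\
408 & [1,3]\oplus\lat{2,-17} & \Q(\sqrt{-3},\sqrt{17}) & \{17\} & 3\\
520 & [1,2,5]\oplus\lat{-13} & \Q(\sqrt{-2},\sqrt{13}) & \{13\} & 1
\end{array}
\]
It remains to exclude the classes not listed in Table \ref{TABLE}.
\begin{itemize}
\item For $-D\in\{408,520\}$, the coefficients show that no frame gives such a class.
\item For $-D\in\{120,312,760\}$, let $p\equiv3\pmod8$. Such a class requires $t_0=-p$. Then $H^z=\Q(\sqrt2,\sqrt{-p})$ and $W=\{2\}\neq S$.
\item For $-D=280$, such a class requires $t_0\in\{-1,-2,-5\}$. These give $W=\{5\}$, $W=\{7\}$ and a real field respectively, so all three fail.
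\end{itemize}

\case{Case 3:} Suppose $4\,\|\,D$. Then $\sigma_2$ is trivial in $\Gamma$, so $2\notin S$.

\case{Case 3a:} Let $-D=4pq\in\{84,132,228,372,532,708,1012\}$. In each case we can name the primes so that $p\equiv3\pmod8$, $q\equiv3\pmod4$ and $(q/p)=1$. Both lattices
\[ [1,p]\oplus[2,-2q]\quad\text{and}\quad[1,p]\oplus[-2,2q] \]
have $H^z=\Q(\sqrt{-p},\sqrt{-q})$ and $W=S=\{q\}$. Their forms differ only in the $q$-coefficient, while $[\pp_2]$ changes the $p$-coefficient. By Lemma \ref{ISOG}, all four classes occur.

\case{Case 3b:} Let $D=-340$. The field $H^z$ is real, or contains $i$, or equals $\Q(\sqrt{-5},\sqrt{-17})$. In the last two cases $2\in W$. So there is no model of diagonal type.

\case{Case 3c:} Let $D=-180$. The $|t_i|$ are $(1,2,5,18)$ or $(1,2,10,9)$. The only imaginary $H^z$ not containing $i$ is $\Q(\sqrt{-3},\sqrt5)$, which has $W=\{5\}$. So $3\notin S$, whence $3\nmid t_0$, and the coefficients give $f\in\{1,[\pp_2]\}$. The lattice $[1,-5]\oplus[2,18]$ has $W=S=\{5\}$, so both classes occur.

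\case{Case 4:} Suppose $D=-240$. The $|t_i|$ are $(1,3,5,4)$, and $S$ is as in Case 1. By \eqref{INDEX}, the code has one nonzero word. It contains two of the odd $t_i$, and these are distinct modulo $4$. The third vector of odd norm pairs evenly with $M$, so its norm is congruent modulo $4$ to the odd values of $f$.
\begin{itemize}
\item If $t_0=-3$, then $z$ would fix $K$.
\item If $t_0=-5$, then $z$ fixes $\sqrt5$, so $H^z$ is real or contains $i$. Hence $W\neq S$.
\item If $t_0=-1$, the odd values of $f$ are $\equiv3\pmod4$. So $z$ fixes $i$ by Lemma \ref{REFL}b), and $W\neq S$.
\item If $t_0=-4$, then $f=(5,0,12)$ and $z$ fixes $i$ by Lemma \ref{REFL}c). So $W=S=\{2\}$. This occurs for $M=[1,3]\oplus\lat{5,-4}$.
\end{itemize}

\case{Case 5:} Suppose $D=-2^{k+2}N$, where either $k=3$ and $N\in\{3,5,9,11,29\}$, or $k=4$ and $N\in\{3,7\}$. Let $p$ be the prime dividing $N$, and write $T\otimes\Z_2=\lat{\alpha,2^k\beta}$ with $\alpha\beta\equiv N\pmod8$. We have $\Or(\DD_2)=\{\pm1,\pm u\}$. A reflecting vector of $T\otimes\Z_2$ has norm of valuation $0$, $2$ or $k$. Its reflection acts accordingly as $1$, as $u$, or as one of $-1,-u$.

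Let $N\mid t_1$. At least two of the $t_i$ are odd, while $s_2,s_3,s_4$ are distinct on $\DD_2$. So after renumbering, the $s_i$ act on $\DD_2$ as $1,1,u,-u$, and the $|t_i|$ are $(N,1,4,2^k)$. By \eqref{INDEX} the code has order $4$. It is therefore generated by $34$ and one of $12$, $123$. In particular $4\mid t_1+t_2$.

Let $y=e_3/2t_3+e_4/2t_4$, with $e_1/2t_1$ added if $123$ is a word. Then $y\in M^\vee$, and evaluating $2^{k+2}Q(y)$ gives
\[ \beta\equiv 2^k/t_3+2^k/t_4\pmod8. \]

If $N\equiv1\pmod4$, then $t_0\in\{-1,-N\}$ and $S=\{p\}$. Also $\alpha\equiv3\pmod4$, so $z$ fixes $i$ and $W\neq S$.

If $N\equiv3\pmod4$, then $t_0\in\{-4,-2^k\}$. So $z$ fixes $i$ and $W=S=\{2\}$. Both choices occur, with $M=[N,1]\oplus[\mp4,\pm2^k]$. They give $\alpha\equiv\mp N(2^{k-2}-1)\pmod8$, and these are the forms listed in Table \ref{TABLE}.

\subsection{Dihedral Type}\label{DI}\label{DIHEDRAL}
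Here $m=1$ by Lemma \ref{MTWO}. The image of $\rho$ contains reflections in vectors of norms $t_1$ and $2t_1$, and $t_1=t_2$ is a power of $2$. By the lists of reflecting norms in \S\ref{DIAG}, there are two possibilities: $t_1=1$ with $4\,\|\,D$ or $8\,\|\,D$, and $t_1=4$ with $32\,\|\,D$. In the second, $t_3$ and $t_4$ are odd, which contradicts \eqref{INDEX}. So $t_1=1$, and the rotation of order $4$ has class $[\pp_2]$.

For $D=-168$ and in Case 3a, all classes are already known to occur. For $D=-408$, every frame has $17$-coefficient $17$, which gives only the classes already found.

This leaves $-D\in\{120,180,280,312,340,520,760\}$. Each has a prime factor $q\equiv5\pmod8$, and $z$ fixes $\sqrt{q}$ by Lemma \ref{Z}b). Write $H^z=\Q(\sqrt{q},\sqrt{x})$ with $q\nmid x$. This field lies in a $D_4$-extension whose rotation moves $\sqrt{q}$. The classical embedding criterion gives $(q,x)=1$ or $(q,qx)=1$, and in either case $(x/q)=1$. Lemma \ref{Z}b) yields the following values of $x$.
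\[
\begin{array}{c|ccccccc}
-D & 120 & 180 & 280 & 340 & 520 & 312 & 760\\ \hline
q & 5&5&5&5&5&13&5\\
x & 2,-3 & 3,-3 & 2,-7 & 17 & 13 & 2,-3 & 2,-19
\end{array}
\]
The only survivors are $D=-8pq$ and $x=-p$, with $(p,q)=(3,13)$ or $(19,5)$. Then $(t_3,t_0)$ is $(2q,-p)$ or $(q,-2p)$, so $f\in\{1,[\pp_2]\}$.

\begin{prop}\label{NEW}
For $D\in\{-312,-760\}$, both of these surfaces have a model over $\Q$.
\end{prop}
\begin{proof}
Take $M=[1,1,2q]\oplus\lat{-p}$, for which $f$ is principal. Let $s'$ be the reflection in $e_1-e_2$. The reflections $s_1,s',s_3$ generate $D_4\times\Z/2\Z$, and their images in $\Gamma$ are $c$, $c\sigma_2$ and $c\sigma_2\sigma_q$. Writing $\chi_a$ for the character of $\Q(\sqrt{a})$, the dual basis of characters is $\chi_{-p},\chi_q,\chi_2$.

The field $L=\Q(\sqrt{-pq})$ has cyclic class group of order $4$ or $8$. Let $\theta$ be a class character of order $4$, and let $\sigma_\ell^L$ be the analogue of $\sigma_\ell$ for $L$. Multiplying $\theta$ by $\chi_2$ multiplies $\theta(\sigma^L_\ell)$ by $(2,pq)_\ell$. So we may arrange that $\theta(\sigma_\ell^L)=-1$ exactly for $\ell\in\{p,q\}$.

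The representation $\Ind\theta$ cuts out a $D_4$-extension that contains $\Q(\sqrt{-p},\sqrt{q})$ and is cyclic over $L$. Therefore
\[ \rho=\Ind\theta\oplus\chi_2\oplus1 \]
is an admissible action on $M$. It is trivial on $\DD_p$, so $S(\rho)=\{p\}$. By the Whitney formula and \eqref{LOCAL} for $L$,
\[ w_2(\rho\oplus\chi)_\ell=\theta(\sigma_\ell^L)\,(pq,-2)_\ell\,(-1,-1)_\ell. \]
The only finite prime at which $(pq,-2)(-1,-1)$ ramifies is $q$. So $W(\rho)=\{p\}$. Now apply Theorem \ref{CRIT} and Lemma \ref{ISOG}.
\end{proof}

\begin{remark}\label{CHECK}
Because of the disagreement with \cite{FG20}, we sketch a cross-check for $K=\Q(\sqrt{-78})$ that avoids Theorem \ref{CRIT}. It is not part of the proof.

Let $\psi$ be a Hecke character of $K$ with $\psi((\alpha))=\left(\frac{\alpha}{\pp_3}\right)\alpha$. Then $\psi(\pp_2)^2=-2$ and $\psi(\pp_{13})^2=13$, and the associated weight $2$ newform has coefficient field $\Q(\sqrt{-2},\sqrt{13})$. Embed $L=\Q(\sqrt{-39})$ in $\Q_2$, and let $\kappa$ be a quartic character modulo $16$. Let $\xi$ be a character of $L$ with $\xi((\alpha))=\left(\frac{\alpha}{\pp_{13}}\right)\kappa(\alpha/\bar\alpha)$. Evaluating at $1+4\sqrt{-39}$, of norm $5^4$, shows that $\xi^4$ is the genus character. So $\Ind\xi$ has semidihedral image of order $16$.

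At a prime that splits in $K$ into ideals of the class $[\pp_2]$, both $\Ind\psi$ and $\Ind\xi$ have trace in $\Q\cdot\sqrt{-2}$. For the principal class both traces are rational. At all other good primes one of them vanishes. Thus $\Ind\psi\otimes\Ind\xi$ has rational traces. The associated Brauer class is $(-1,-13)(-78,-26)$, and it is trivial since both factors ramify exactly at $2$ and $\infty$. This is what a surface over $\Q$ requires.
\end{remark}

\subsection{The Case $m=2$}
Here $-\Delta\in\{24,40,48,60,72,88,112,232\}$. Applying Lemma \ref{ISOG}b) to Cases 4 and 5 gives both classes for $\Delta\in\{-48,-112\}$ and the nonprincipal class for $\Delta=-60$.

For $\Delta=-60$, Lemma \ref{MTWO} and \eqref{INDEX} show that every $t_i$ is $\equiv2\pmod4$. So the $5$-coefficient is $\pm10$, and this excludes the principal class.

\begin{prop}\label{LAST}
Let $\Delta=-8N$ with $N\in\{3,5,9,11,29\}$. Then $A(2,f)$ has a model if and only if $f=(2,0,N)$.
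\end{prop}
\begin{proof}
Let $p$ be the prime dividing $N$.

\case{Step 1:} Suppose $f$ is principal and there is a model. By Lemma \ref{MTWO} and \eqref{INDEX}, the $t_i$ have $2$-adic valuations $1,1,1,2$ in some order. If $t_i\equiv2\pmod4$, then the action of $s_i$ on $\DD_2$ depends only on $e_i/2\in\DD$. With the code $\{12,13,23\}$, two of $s_1,s_2,s_3$ would therefore agree on all of $\DD$. So the code is $\{123,124,34\}$. Then $s_3=s_4$ on $\DD_2$, so $N$ divides $t_3$ or $t_4$.

Since $(2/p)=-1$, the $p$-coefficient forces $(t_1,\dots,t_4)=(2,4,-2N,2)$ after renumbering, and it rules out $N\in\{5,29\}$. Thus $S=\{p\}$.

We claim that $z$ fixes $i$. Let $v$ be attached to $e_3$ as in Lemma \ref{REFL}. For $x\in\DD_2$ such that $2x$ generates $(s_3-1)\DD_2$, the residue of $8Q(x)$ modulo $4$ does not depend on $x$. Taking $x=v/2Q(v)$ gives $2/Q(v)$. Taking
\[ x=e_1/2t_1+e_2/t_2+e_3/2t_3+e_4/2t_4 \]
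gives $4-1/N$. So $Q(v)/2\equiv-N\pmod4$, and the claim follows from Lemma \ref{REFL}b). Hence $W=\{2\}\neq S$, a contradiction.

\case{Step 2:} Take the same code with $(t_1,\dots,t_4)=(2,-4,2N,2)$. This lattice is $U\oplus2f$ with $f=(2,0,N)$.

A count gives $\#\Or(\DD_2)=8$. So $\Or(\DD_2)$ consists of the rotations $\pm1$ and $\pm\frac{1+\sqrt{-d}}{1-\sqrt{-d}}$ together with four reflections, and $\TT=\Or(\DD)$. For a rotation $u\neq1$, the group $(u-1)\DD_2$ is not cyclic. Hence each $s_i$ acts as a reflection of $\widehat{T}$.

On $\DD_2$, the elements $s_1,s_2,s_4$ are distinct, $s_3=s_4$ and $s_1s_2=-1$. It follows that the four $s_i$ are distinct in $\Or(\DD)/\{\pm1\}$, so the frame gives an admissible $\rho$. We have $\rho(\sigma_2)=\rho(\sigma_p)=s_3s_4$, so $S=\{2\}$. Since $4\mid t_0$, the element $z$ fixes $i$, so $W=\{2\}$.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
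By Corollary \ref{SIX}, there are six class groups to consider. Part a) was noted at the start of \S 3. Parts b) through e) are Propositions \ref{TWO}, \ref{THREE}, \ref{FOUR} and \ref{SIXPROP}.

For part f), Cases 1--5 give $10$, $12$, $30$, $1$ and $8$ surfaces respectively. Proposition \ref{NEW} gives $4$ more, and the case $m=2$ gives $10$. These are the $75$ surfaces of Table \ref{TABLE}. The total is
\[ 17+72+10+7+13+75=194. \]
This completes the proof. \qed

\end{document}
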